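\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\renewcommand{\proofname}{\bf Proof}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cR{\mathcal{R}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The number of zeros of the Brownian oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G15, 60F10, 39A36}
\keywords{Rice's problem, zero crossings, persistence, partial survival, integrated Brownian motion, lattice KdV equation}

\begin{abstract}
Let $X$ be the stationary solution of $\ddot X+2a\dot X+\omega^2X=\dot W$, and let $N_T$ be the number of its zeros in $(0,T)$. We solve Rice's zero-crossing problem for this process: for all $a,\omega,T>0$ we determine the law of $N_T$ and the law of the distance from a zero to the $n$th following one. The answer is expressed through two meromorphic functions $c_\pm$ that satisfy a difference equation of lattice KdV type. The limit of $T^{-1}\log\E z^{N_T}$ equals $a$ plus the rightmost pole of $c_+$, which gives the large deviation rate of $N_T/T$ at every density. The value $z=0$ gives the persistence exponents of power-weighted integrals of Brownian motion, Sinai's $1/4$ among them.
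\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
How often does a random function change its sign? For a stationary Gaussian process, Rice~\cite{Rice} found the mean of the number $N_T$ of zeros in $(0,T)$ and raised the question of how the zeros are distributed. The persistence probability $\P\{N_T=0\}$ is a single term of the law of $N_T$.

The simplest non-deterministic stationary Gaussian processes with isolated zeros are the solutions of
\begin{equation}\label{osc}
\ddot X+2a\dot X+\omega^2X=\dot W,\qquad a,\omega>0,
\end{equation}
where $W$ is a Brownian motion. We call $X$ the {\it Brownian oscillator}. Its correlation function is
$$r(t)=e^{-at}\Bigl(\cosh bt+\frac ab\sinh bt\Bigr),\quad t\ge0,\qquad b:=\sqrt{a^2-\omega^2}.$$
Here $b$ is positive, zero or imaginary according to the strength of damping. Wang and Uhlenbeck~\cite{WU} listed the passage and recurrence times of $X$ among the unsolved problems of their theory. Our goal is the whole law of $N_T$.

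Integrated random walks lead to the same family. For a centered walk $S_k$ with finite variance and $\gamma>-3/2$, the scaling limit of $\sum_{k\le n}k^\gamma S_k$ is a multiple of $Y_t=\int_0^ts^\gamma W_s\,ds$. The process $e^{-(\gamma+3/2)u}Y_{e^u}$ is the oscillator with
\begin{equation}\label{weights}
a=1+\gamma/2,\qquad b=|1+\gamma|/2 .
\end{equation}
So the number of zeros of $Y$ in $(1,t)$ is distributed as $N_{\log t}$.

\subsection{The background}
Sinai~\cite{Sinai} showed that the integrated simple random walk stays positive for $n$ steps with probability of order $n^{-1/4}$. Vysotsky~\cite{Vys} obtained sharp asymptotics for right-exponential and right-continuous walks by cutting the trajectory into cycles. Dembo, Ding and Gao~\cite{DDG} proved the order $n^{-1/4}$ under finite variance, and Denisov and Wachtel~\cite{DW} proved sharp asymptotics under a moment of order $2+\delta$. Thus the exponent $1/4$ is known to be universal. Much less is known about how to compute the exponent, or the law of the number of sign changes, once the limit process is altered; see the surveys~\cite{AS,BMS}.

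To our knowledge, only the case $a=2b$ of \eqref{osc} has been solved. It corresponds to $\gamma=0$, that is, to integrated Brownian motion. McKean~\cite{McKean} found the joint law of the return time and speed of that process, and Wong~\cite{Wong66,Wong70} deduced the laws of the intervals between zeros. Burkhardt~\cite{Burk} and De Smedt, Godr\`eche and Luck~\cite{DGL} computed, for the same process, the decay rate of $\E z^{N_T}$. This rate is the partial survival exponent of Majumdar and Bray~\cite{MB}. These solutions use the fact that the time-changed process is both self-similar and time-homogeneous, which fails when $\gamma\ne0$. Outside the family \eqref{osc}, the process with correlation $1/\cosh(t/2)$ is solvable because its zeros are Pfaffian, see Poplavskyi and Schehr~\cite{PS}.

For other values of damping there are moment expansions~\cite{LH}, numerical schemes~\cite{EMB}, formulas for the variance~\cite{Rawat} and approximations of the passage time~\cite{Arch}. For a class of smooth processes, exponential concentration of $N_T/T$ was proved in~\cite{BDFZ}, without identifying the rate.

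\subsection{Results and organization of the paper}
Fix $z\in[0,2)\setminus\{1\}$ and put
$$\nu_\pm:=\frac3\pi\arccos\Bigl(\pm\frac z2\Bigr).$$
These numbers are not integers, $0<\nu_+\le3/2$, and $\nu_++\nu_-=3$. For functions or formal series in $q$, write
$$\Delta_hf(q):=\frac{f(q+h)-f(q-h)}{2h},\qquad \Sigma_hf(q):=\frac{f(q+h)+f(q-h)}2,\qquad \Delta_0f:=f'.$$
We call a formal series $\sum_{n\ge0}\phi_nq^{\beta-n}$ {\it summable} if its Borel transform
$$\varphi(t):=\sum_{n\ge0}\phi_n\frac{t^{n-\beta-1}}{\Gamma(n-\beta)}$$
converges for small $t>0$ and continues analytically along $(0,\infty)$, and if $e^{-qt}\varphi(t)$ is a tempered distribution for large $q$. The singularity at $t=0$ is understood as Hadamard's finite part. The Laplace transform of $\varphi$ is the {\it sum} of the series, and we denote the series and its sum by the same letter.

\begin{prop}\label{KDV}
There is a unique pair of formal series $c_\pm(q)=\nu_\pm^{-1}q^{\nu_\pm}\bigl(1+\sum_{n\ge1}c_{\pm,n}q^{-2n}\bigr)$ such that
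\begin{equation}\label{kdv}
\Delta_ac_+\cdot\Delta_bc_-=\Delta_bc_+\cdot\Delta_ac_-=q .
\end{equation}
Both series are summable, and their sums extend meromorphically to $\CC$.
\end{prop}

On the lattice with steps $a+b$ and $a-b$, equation \eqref{kdv} is a non-autonomous form of the lattice potential KdV equation~\cite{NC}. It is the only nonlinear equation that we need. To state the linear ones, put
$$\cR f(q):=(\Sigma_bf-a\Delta_bf)(q+a),\qquad \cR'f(q):=\omega^2\Delta_bf(q+a),\qquad \varkappa:=\frac{3(1+z)}{4(2+z)}.$$
The operators $\cR$ and $\cR'$ multiply the Borel transform by $r(t)$ and $r'(t)$.

Let $f_n$ be the density of the distance from a typical zero to the $n$th following zero. Here ``typical'' refers to the Palm law, under which $X_0=0$ and $|\dot X_0|$ has density $4ave^{-2av^2}$. Our main result is the following.

\begin{theo}\label{LAW}
Let $a,\omega>0$. There are unique formal series $A,B,C,D,E$, whose exponents decrease in integer steps from the leading terms
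$$A\sim q^{(\nu_+-1)/2},\qquad B\sim\frac2{\nu_-}q^{\nu_-/2},\qquad C\sim\frac{\nu_-}2q^{\nu_-/2-1},\qquad D\sim E\sim\frac1{4a},$$
such that
\begin{gather}
A(q-a)=\Delta_ac_+\,\Delta_bB,\qquad \cR A(q-a)=\Delta_bc_+\,\Delta_aB,\label{AB}\\
C(q-a)=\Delta_aB-\Delta_ac_-\,\Delta_bA,\label{Ceq}\\
(q+3a)D-(q+a)\cR E=\varkappa A\,\cR C,\label{DE1}\\
(q+3a)\cR D+\cR'D-(q+a)E=\varkappa C\,\cR A.\label{DE2}
\end{gather}
The series $D-\frac1{4a}$ is summable. If $d(t)$ is its Borel transform, then for all $T>0$,
\begin{equation}\label{law}
\E z^{N_T}=1+(z-1)\frac\omega\pi\Bigl(T+4a\int_0^T(T-t)e^{at}d(t)\,dt\Bigr),
\end{equation}
and for almost all $t>0$,
\begin{equation}\label{intervals}
\sum_{n\ge1}z^{n-1}f_n(t)=\frac{4a}{z-1}e^{at}d(t).
\end{equation}
\end{theo}

The solution is exact in the following sense. Each Taylor coefficient of $d$ is obtained from \eqref{kdv}--\eqref{DE2} by finitely many arithmetic operations, and $d$ is analytic on $[0,\infty)$. We do not claim that $d$ reduces to classical special functions. The first coefficient is
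\begin{equation}\label{d0}
d(0)=\frac{\nu_-^2(1+z)}{16(2+z)}-\frac16 .
\end{equation}
At $z=0$ this gives $f_1(0+)=37a/96$, in agreement with Wong's constant $37/32$.

The behavior for large $T$ depends on \eqref{kdv} alone.

\begin{theo}\label{RATE}
The function $c_+$ has a real pole $q_*$ and no poles with a larger real part, and
$$\Lambda(z):=\lim_{T\to\infty}\frac1T\log\E z^{N_T}=a+q_*.$$
With $\Lambda(1):=0$, the function $\Lambda$ is analytic on $(0,2)$, and $z\Lambda'(z)$ increases from $0$ to $\infty$.
\end{theo}

\begin{cor*}
Put $I(x):=\sup_{0<z<2}(x\log z-\Lambda(z))$. Then $T^{-1}\log\P\{N_T\le xT\}\to-I(x)$ for $0<x<\omega/\pi$, and $T^{-1}\log\P\{N_T\ge xT\}\to-I(x)$ for $x>\omega/\pi$. With the parameters \eqref{weights}, $\P\{Y>0\text{ on }(1,t)\}=t^{\Lambda(0)+o(1)}$.
\end{cor*}

Here are three special cases. If $a=1$ and $b=1/2$, then \eqref{kdv} is solved by
$$c_\pm(q)=\frac{\Gamma\bigl(q+\frac{1+\nu_\pm}2\bigr)}{\nu_\pm\,\Gamma\bigl(q+\frac{1-\nu_\pm}2\bigr)},$$
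whose Borel transforms are multiples of $(\sinh\frac t2)^{-1-\nu_\pm}$. So $\Lambda(z)=(1-\nu_+)/2$. This is the formula of~\cite{Burk,DGL}, and $-\Lambda(0)=1/4$ is Sinai's exponent.

If $a=3b$ and $z=0$, then $c_+=c_-$, and $w=\Delta_bc_+$ solves the first discrete Painlev\'e equation
$$w(q)\bigl(w(q+2b)+w(q)+w(q-2b)\bigr)=3q.$$
If $b=0$ and $z=0$, we get the delay equation $c_+'(q)\bigl(c_+(q+a)-c_+(q-a)\bigr)=2aq$. This case covers $\int_0^tW_s\,ds/s$.

In Sec.~\ref{SEC CROSS} we cut the trajectory at its zeros, in the spirit of the cycles of~\cite{Sinai,Vys}. The pieces are linked by the crossing speed, so we arrive at an integral operator. It intertwines with four differential operators. These fail to intertwine with its resolvent only because of a singularity at zero speed, which we describe in Sec.~\ref{SEC SMALL}. In Sec.~\ref{SEC LAW} we compare singular parts and prove Proposition~\ref{KDV} and Theorem~\ref{LAW}. Theorem~\ref{RATE} is proved in Sec.~\ref{SEC RATE}.

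Several tools are borrowed. The differential operators come from the usual ladder operators of an oscillator, and pairing an integral operator with a differential one recalls Slepian and Pollak~\cite{SP}. Applying symmetries to singular solutions in order to get nonlinear equations is the method of Sato, Miwa and Jimbo~\cite{SMJ}. The Mellin analysis follows Kondratiev~\cite{Kon}, and the Bessel eigenfunctions of Lemma~\ref{FREE} go back to McKean~\cite{McKean}.

\section{Partitioning by zeros and the crossing operator}\label{SEC CROSS}

We use the notation
$$\zeta:=z-1,\qquad\mu:=(\nu_\pm-1)(\nu_\pm-2),\qquad\Omega(v):=e^{-av^2},\qquad\la f,g\ra:=\int_0^\infty f(v)g(v)\,v\,dv .$$
The number $\mu$ is non-zero and is the same for both signs. We write $L^2$ for $L^2((0,\infty),v\,dv)$, and $\rho:=(v^2+w^2)^{1/2}$. The sign $\lesssim$ means an inequality up to a constant factor.

\subsection{The kernel}
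The pair $(X,V)$, where $V=\dot X$, is a diffusion with generator $\cL_0=\frac12\partial_v^2+v\partial_x-(2av+\omega^2x)\partial_v$. Its stationary density at $(0,v)$ is $\frac{2a\omega}\pi\Omega(v)^2$. Put $U:=av^2+\omega^2xv+a\omega^2x^2$ and $S:=2(a^2+b^2)$. Then
$$\cL:=e^{-U}\cL_0e^U-a=\tfrac12\partial_v^2+v\partial_x-\tfrac12Sv^2-\tfrac12\omega^4x^2 .$$
Let $P_t(x,v;y,w)$ be the transition density multiplied by $e^{-at-U(x,v)+U(y,w)}$. This is the kernel of $e^{t\cL}$. With $d_\pm(t):=\frac{\sinh at}a\pm\frac{\sinh bt}b$, the Gaussian formula for the density gives
\begin{equation}\label{p}
p_t(v,w):=P_t(0,v;0,w)=\frac\omega{\pi\sqrt{d_+d_-}}\exp\Bigl(-\frac{d_-'}{2d_-}(v+w)^2-\frac{d_+'}{2d_+}(v-w)^2\Bigr).
\end{equation}
Indeed, the covariance matrix has determinant $e^{-2at}d_+d_-/(4\omega^2)$. The exponent is minus the action $\frac12[\ddot f\dot f]_0^t$ of the extremal $f$, which is a combination of $\sinh au\,\sinh b(t-u)$ and $\sinh bu\,\sinh a(t-u)$.

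It follows that
\begin{equation}\label{form}
p_t(v,w)=\alpha_0t^{-2}\exp\bigl(-\alpha_1(v+w)^2/t-\alpha_2(v-w)^2/t\bigr),
\end{equation}
where the $\alpha_i$ are positive analytic functions of $(a^2t^2,b^2t^2)$. We also allow $a=b=0$ and call this the {\it free case}. Then $X$ is an integrated Brownian motion, and the kernel is
$$p_t^0(v,w)=\frac{\sqrt3}{\pi t^2}e^{-2(v^2+vw+w^2)/t},\qquad H(v,w):=\int_0^\infty p_t^0\,dt=\frac{\sqrt3}{2\pi(v^2+vw+w^2)}.$$

For $\re q\ge1$, put $G_q(v,w):=\int_0^\infty e^{-qt}p_t(v,w)\,dt$ and $G_q^\pm(v,w):=G_q(v,w)\pm G_q(v,-w)$. These kernels are symmetric. The kernel $G_q^+$ is even in $v$ and $G^-_q$ is odd. The {\it crossing operators} are
$$G_q^\pm u(v):=\la G_q^\pm(v,\cdot),u\ra .$$
Define $H^\pm$ in the same way. The integral $\int_0^\infty\frac{w^\nu dw}{1+2w\cos\phi+w^2}=\frac{\pi\sin\nu\phi}{\sin\pi\nu\,\sin\phi}$ gives, for $-2<\re s<0$,
\begin{equation}\label{m}
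H^\pm v^s=m_\pm(s)v^s,\qquad m_\pm(s):=\frac{\pm1}{2\cos\frac{\pi(s+1)}3\mp1}.
\end{equation}

Split the time integral at $t=1$. The part $t>1$ is smooth in $(v,w)$, and for $t\le1$ we use \eqref{form}. For some $\varepsilon>0$ and any derivative $\partial^k$ of order $k$ in $(v,w)$, we get
\begin{equation}\label{bounds}
|\partial^kG_q|\lesssim\rho^{-2-k}e^{-\varepsilon\rho},\qquad |\partial^k(G_q-H)|\lesssim\rho^{-k}\quad(\rho\le3).
\end{equation}
When $k=0$, the last bound is to be replaced by $1+|\log\rho|$. The constants grow at most polynomially in $|q|$.

Let $a>0$. Expanding \eqref{p} at $t=\infty$ shows that for any $M$, the kernel $p_t$ is a finite sum of terms $t^ke^{-\lambda t}v^iw^j\Omega(v)\Omega(w)$ plus a remainder $O(e^{-Mt-\varepsilon\rho^2})$. The expansion can be differentiated in $(v,w)$. Hence $G_q$ extends meromorphically to $q\in\CC$. Its principal parts are finite combinations of $v^iw^j\Omega(v)\Omega(w)$, and \eqref{bounds} holds away from the poles.

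\subsection{Renewal at the zeros}
Start the diffusion at $(0,v)$ with $v>0$. By Bulinskaya's lemma~\cite[Ch.~1]{AW}, its zeros $0<\tau_1<\tau_2<\cdots$ are simple and do not accumulate. Put
$$F_qu(v):=\Omega(v)\,\E_{0,v}\bigl[e^{-(q+a)\tau_1}(u/\Omega)(|V_{\tau_1}|)\bigr].$$
The signs of $V_{\tau_n}$ alternate. So the weighted Rice formula~\cite[Ch.~6]{AW} and the strong Markov property give
\begin{equation}\label{GF}
G_q^\pm=\sum_{n\ge1}(\pm F_q)^n .
\end{equation}

\begin{lem}\label{RENEW}
In $L^2$ we have $\limsup\|F_q\|\le1/2$ as $\re q\to\infty$, and $(1-\zeta G_q^\pm)^{-1}$ is uniformly bounded for large $\re q$. If $a>0$, this inverse extends meromorphically to $\CC$. Moreover, put
$$u_q:=(1-\zeta G_q^+)^{-1}\Omega,\qquad D(q):=\la\Omega,u_q\ra.$$
Then for large $q$,
\begin{gather}
\int_0^\infty e^{-(q+a)T}\E z^{N_T}dT=\frac1{q+a}+\frac{4a\omega\zeta}{\pi(q+a)^2}D(q),\label{laplace}\\
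D(q)-\frac1{4a}=\zeta\sum_{n\ge1}z^{n-1}\la\Omega,F_q^n\Omega\ra=\frac\zeta{4a}\int_0^\infty e^{-(q+a)t}\sum_{n\ge1}z^{n-1}f_n(t)\,dt.\label{palm}
\end{gather}
\end{lem}

\begin{proof}
In the free case $|G_q|\le H$, so the Schur test with the function $1/v$ gives $\|G_q^\pm\|\le m_+(-1)=1$. By \eqref{form}, the kernel $p_t-p_t^0$ has operator norm $O(t)$ for bounded $t$. Hence $G_q^\pm$ differs from the free operator by $O((\re q)^{-2})$.

Let $q$ be real. By \eqref{GF}, $1-F_q=(1+G_q^+)^{-1}$, so $F_q$ is self-adjoint. Its powers are dominated by $G_q^+$, so $\|F_q\|\le1$. It preserves positivity, so its norm belongs to its spectrum. Therefore $\|F_q\|\le\|G_q^+\|/(1+\|G_q^+\|)=1/2+o(1)$. For complex $q$ we have $\|F_q\|\le\|F_{\re q}\|$. Since $z<2$, \eqref{GF} now yields
\begin{equation}\label{resolvent}
(1-\zeta G_q^\pm)^{-1}=1+\zeta M_q^\pm,\qquad M_q^\pm:=(1-\zeta G_q^\pm)^{-1}G_q^\pm=\sum_{n\ge1}z^{n-1}(\pm F_q)^n .
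\end{equation}
This proves boundedness and \eqref{palm}. By \eqref{bounds}, the differences $G_q^\pm-G_{q'}^\pm$ are Hilbert--Schmidt, and the principal parts have finite rank. So the meromorphic Fredholm theorem~\cite[Theorem XIII.13]{RS} gives the extension.

Finally, Rice's formula for factorial moments~\cite[Theorem 3.2]{AW} and the Markov property give
$$\int_0^\infty e^{-(q+a)T}\,\E\binom{N_T}n\,dT=\frac{4a\omega}{\pi(q+a)^2}\la\Omega,(G_q^+)^{n-1}\Omega\ra,\qquad n\ge1.$$
Summation proves \eqref{laplace} for complex $z$ near $1$. The left-hand side of \eqref{laplace} is a power series in $z$, and the right-hand side is analytic for $|z|<1/\|F_q\|$. So the identity holds in this whole disc.
\end{proof}

\subsection{Ladder operators}
For each of the four numbers $\lambda=\pm a\pm b$, put
$$J_\lambda^q:=\frac1v\Bigl(q-\frac12\partial_v^2+\frac12Sv^2\Bigr)+\lambda\partial_v-\lambda^2v .$$
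The formal transpose of $J_\lambda^q$ with respect to $\la\cdot,\cdot\ra$ is $J_{-\lambda}^{q-\lambda}$.

\begin{lem}\label{LADDER}
For $v,w>0$ and large $\re q$, applying $J_\lambda^q$ to $G_q^\pm(v,w)$ in the variable $v$ gives the same result as applying $J_{-\lambda}^{q-\lambda}$ to $G_{q-\lambda}^\mp(v,w)$ in the variable $w$.
\end{lem}

\begin{proof}
Put $J_\lambda:=\partial_x+\lambda\partial_v-\lambda^2v+(\lambda^3-S\lambda)x$. We have $\lambda^4-S\lambda^2+\omega^4=0$ and
$$[\cL,\partial_x]=\omega^4x,\qquad[\cL,\partial_v]=Sv-\partial_x,\qquad[\cL,v]=\partial_v,\qquad[\cL,x]=v .$$
Hence $[\cL,J_\lambda]=-\lambda J_\lambda$. The functions $e^{-U}\Pi$, where $\Pi$ is a polynomial of bounded degree, form finite-dimensional invariant spaces of $\cL$. So $J_\lambda e^{t\cL}=e^{\lambda t}e^{t\cL}J_\lambda$ on all such functions. The identity then holds for the kernels, because a Gaussian density times a polynomial is determined by its moments. At $x=y=0$ it reads
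$$(\partial_x+\lambda\partial_v-\lambda^2v)P_t=e^{\lambda t}(-\partial_y-\lambda\partial_w-\lambda^2w)P_t .$$
At the same points, the backward and forward equations are
$$v\partial_xP_t=(\partial_t-\tfrac12\partial_v^2+\tfrac12Sv^2)P_t,\qquad -w\partial_yP_t=(\partial_t-\tfrac12\partial_w^2+\tfrac12Sw^2)P_t.$$
Eliminate $\partial_x$ and $\partial_y$, and take Laplace transforms, using $p_{0+}(v,w)=0$. This proves the claim for the kernels $G_q$ and $G_{q-\lambda}$ and all $v,w\ne0$. The operator $J_{-\lambda}^{q-\lambda}$ changes sign under $w\to-w$, which exchanges the two parities.
\end{proof}

\section{Crossings with small speed}\label{SEC SMALL}

In this section we often drop the sign $\pm$ and the index $q$.

\subsection{The action on powers}
Fix a smooth function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Let $O_s$ be the space of $u\in C^\infty(0,\infty)$ such that every $(v\partial_v)^ku$ is $O(v^s)$ at zero and decays exponentially at infinity. Put $O_{s-}:=\bigcap_{s'<s}O_{s'}$. Let $\cE_s$ be spanned by $O_{s-}$ and the functions $\chi v^\sigma$ with $\sigma\in\R\setminus\Z$. Our right-hand sides will belong to
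$$\cS^+:=\CC\chi+O_{2-},\qquad\cS^-:=\CC\chi v+O_{2-}.$$

Integrals that diverge at zero are understood as finite parts: we discard the non-integer powers of $\delta$ in $\int_\delta^\infty$ and let $\delta\to0$. This defines $Gu$ for $u\in\cE_{-1}$.

The operator $J_\lambda^q$ maps $\cE_2$ to $\cE_{-1}$. Let $u\in\cE_2$, and let $\phi$ be smooth on $[0,\infty)$ with bounded derivatives. When we integrate by parts, the boundary terms at $\delta$ are non-integer powers of $\delta$ plus $o(1)$. Hence, using Lemma~\ref{LADDER} for the second identity,
\begin{equation}\label{intertwine}
\la J_\lambda^qu,\phi\ra=\la u,J_{-\lambda}^{q-\lambda}\phi\ra,\qquad J_\lambda^qG_q^\pm u=G_{q-\lambda}^\mp J_\lambda^qu\qquad(u\in\cE_2).
\end{equation}

\begin{lem}\label{POWER}
For $s\in\R\setminus\Z$,
$$G(\chi v^s)-\chi\sum_{j\ge0:\ s+2j<2}m_j(s)v^{s+2j}\in\cS .$$
Here $m_0=m$, and $m_j(s)$ is a homogeneous polynomial of degree $j$ in $(q,a,b)$ that is even in $a$ and in $b$. The coefficients and the remainder are continuous in $s$.
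\end{lem}

\begin{proof}
Removing $\chi$, and removing the times $t>1$, changes $G(\chi v^s)$ by a smooth function of the given parity. By \eqref{form}, what remains is $\int_0^1t^{s/2-1}\Psi(t,v/\sqrt t)\,dt$. Here $\Psi(t,y)$ is smooth in $t\in[0,1]$, and is a Schwartz function of $y$ of the given parity. It depends on $t$ only through $qt$, $a^2t^2$ and $b^2t^2$.

Expand $\Psi=\sum_{j<n}t^j\Psi_j(y)+O(t^n)$. The remainder contributes a function with as many derivatives at $v=0$ as we wish, if $n$ is large. The $j$th term contributes
$$2v^{s+2j}\int_v^\infty y^{-s-2j-1}\Psi_j(y)\,dy=2v^{s+2j}\int_0^\infty y^{-s-2j-1}\Psi_j(y)\,dy-2\int_0^1y^{-s-2j-1}\Psi_j(vy)\,dy .$$
The last integral is smooth in $v$ and has the given parity. The first term defines $m_j(s)$. For $-2<s<0$ we have $m_0=m$ by \eqref{m}, and for other $s$ by analytic continuation.
\end{proof}

By \eqref{m},
\begin{equation}\label{symbol}
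\frac1{1-\zeta m_\pm(s)}=\frac{2\cos\frac{\pi(s+1)}3\mp1}{2\cos\frac{\pi(s+1)}3\mp z}.
\end{equation}
We call the poles of this function {\it roots}. They are simple, and they are the points $-1+\nu+6k$ and $-1-\nu+6k$ with $k\in\Z$. Since $\nu\notin\Z$, if $s$ is a root, then $s+2$ and $s+4$ are not.

By \eqref{bounds}, $G$ maps $O_{-1-}$ to itself. Comparing the lowest powers with the help of Lemma~\ref{POWER}, we get the following rule.

\smallskip
\noindent(R) {\it Let $u\in\cE_{-1}$ and $(1-\zeta G)u\in O_{-1-}$. Then either $u\in O_{-1-}$, or the lowest exponent in $u$ is a root smaller than $-1$.}
\smallskip

For each of the roots $s=-1-\nu$ and $s=-1+\nu$, put
$$h_s:=\chi\sum_{j\ge0:\ s+2j<2}\gamma_jv^{s+2j},\qquad\gamma_0:=1,\qquad\gamma_j:=\frac{\zeta\sum_{i<j}\gamma_im_{j-i}(s+2i)}{1-\zeta m(s+2j)}.$$
Only $j\le2$ occur, so the denominators are not zero. By Lemma~\ref{POWER}, $(1-\zeta G)h_s\in\cS$. Moreover, $\gamma_1$ is a multiple of $q$, and $\gamma_2$ is a combination of $q^2$, $a^2$ and $b^2$.

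\subsection{Regular and singular solutions}

\begin{lem}\label{REG}
Suppose that $u\in L^2$ or $u\in O_{-1-}$, and that $(1-\zeta G)u\in\cS$. Then $u-\ell h_{\nu-1}\in O_{2-}$ for some $\ell\in\CC$. In particular, $u\in L^2\cap\cE_2$.
\end{lem}

\begin{proof}
If $u\in L^2$, then $Gu\in O_{-1}$ by \eqref{bounds} and the Cauchy--Schwarz inequality. So in both cases $u\in O_{-1-}$. Put $e:=0$ for the sign $+$ and $e:=1$ for the sign $-$.

Suppose that $u\in O_{s-}$ with $s=-1$ or $s=1$, and let $s'$ be slightly smaller than $\min(s+2,2)$. For $k>s'$, the $k$th derivative of $(G-H)(\chi u)$ is bounded near zero by a multiple of
$$\int_0^2(v+w)^{-k}|u(w)|\,w\,dw\lesssim v^{s'-k}.$$
By parity, $(G-H)(\chi u)=\mathrm{const}\cdot v^e+O(v^{s'})$. The function $G((1-\chi)u)$ is smooth. So $\psi:=(1-\zeta H)(\chi u)$ is also of the form $\mathrm{const}\cdot v^e+O(v^{s'})$ at zero, and it is $O(v^{-2})$ at infinity. These bounds are preserved by $v\partial_v$.

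Put $\hat f(\xi):=\int_0^\infty v^{-\xi-1}f(v)\,dv$. By \eqref{m}, $\widehat{\chi u}=\hat\psi/(1-\zeta m)$ in the strip $-2<\re\xi<-1$. The function $\hat\psi$ extends to $-2<\re\xi<s'$ with at most a simple pole at $e$, and it decays rapidly along vertical lines. The factor \eqref{symbol} is bounded at $\pm i\infty$ and {\it vanishes at $e$}. Its only pole in $-1\le\re\xi<2$ is $\nu-1$. Shift the line of Mellin inversion from just left of $-1$ to just left of $s'$. We find that $u$ is a multiple of $\chi v^{\nu-1}$ plus an element of $O_{s'-}$.

With $s=-1$, this gives $u-\ell h_{\nu-1}\in O_{1-}$ for some $\ell$. The difference again satisfies the assumptions, and we repeat the argument with $s=1$. A new multiple of $\chi v^{\nu-1}$ can appear only if $\nu>2$, and then $h_{\nu-1}=\chi v^{\nu-1}$.
\end{proof}

Let $1-\zeta G$ be invertible in $L^2$. Subtract from $h_{-1-\nu}$ the solution $u\in L^2$ of $(1-\zeta G)u=(1-\zeta G)h_{-1-\nu}$. By Lemma~\ref{REG}, we obtain the {\it singular solution} $g_q^\pm$:
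\begin{equation}\label{g}
g_q^\pm=\zeta G_q^\pm g_q^\pm,\qquad g_q^\pm-h_{-1-\nu_\pm}-\tilde c_\pm(q)\,h_{\nu_\pm-1}\in O_{2-}.
\end{equation}
This defines $\tilde c_\pm(q)$, which will be a multiple of $c_\pm(q)$. We also put $y_q:=(1-\zeta G_q^-)^{-1}(v\Omega)$ and
$$\tilde A:=\la g_q^+,\Omega\ra,\qquad\tilde B:=\la g_q^-,\Omega/v\ra,\qquad\tilde C:=\la g_q^-,v\Omega\ra,\qquad E:=\la y_q,\Omega/v\ra .$$

All these constructions preserve holomorphic dependence on parameters. The constants in them are bounded by polynomials in $|q|$, in the bounds for the kernel, and in $\|(1-\zeta G)^{-1}\|$. Hence $\tilde c_\pm,\tilde A,\tilde B,\tilde C,D,E$ are holomorphic and polynomially bounded in a right half-plane. For $a>0$ they are meromorphic in $\CC$, and the expansions at $v=0$ are locally uniform in $q$ outside a discrete set.

\begin{lem}\label{RECIP}
The coefficient of $v^{\nu_+-1}$ in $u_q$ is $\ell(q)=\dfrac{3\zeta}{\pi\sqrt{4-z^2}}\,\tilde A(q)$.
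\end{lem}

\begin{proof}
The sign is $+$ throughout. If $\nu<1$ and $\phi$ is smooth, then $\la g,\phi\ra$ is an ordinary integral. If $\nu>1$, it is the ordinary integral $\la g,\phi-\phi(0)\chi\ra$ plus a multiple of $\phi(0)$. Take $\phi=G(\cdot,w)$. By \eqref{bounds}, these expressions are $O(w^{-1-\nu})$ even with absolute values inside. So Fubini's theorem gives
$$\la g,(1-\zeta G)f\ra=\la(1-\zeta G)g,f\ra=0\qquad\text{if }f\in O_s,\ s>\nu-1 .$$

Apply this to $f=u_q-\ell\chi(v^{\nu-1}-v^s)$ and let $s\downarrow\nu-1$. By Lemma~\ref{POWER}, $(1-\zeta G)(\chi v^s)$ equals $(1-\zeta m(s))\chi v^s$ plus a function whose pairing with $g$ is continuous at $s=\nu-1$. Also, $\la g,\chi v^s\ra=(s-\nu+1)^{-1}+O(1)$. In the limit we get $\la g,\Omega\ra=\zeta m'(\nu-1)\ell$. Finally, $m'(\nu-1)=\pi\sqrt{4-z^2}/(3\zeta^2)$.
\end{proof}

\begin{lem}\label{FREE}
In the free case, $g_q(v)=2\Gamma(\nu)^{-1}(2q)^{\nu/2}v^{-1}K_\nu(\sqrt{8q}\,v)$. Consequently,
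\begin{equation}\label{leading}
\tilde c_\pm=\frac{\Gamma(-\nu_\pm)}{\Gamma(\nu_\pm)}(2q)^{\nu_\pm},\qquad\tilde A=\alpha\,q^{(\nu_+-1)/2},\qquad\alpha:=\frac{2^{(\nu_+-3)/2}\pi}{\Gamma(\nu_+)\cos(\pi\nu_+/2)}.
\end{equation}
\end{lem}

\begin{proof}
For $|\sigma|<1$, put $k(t,v):=v^{\sigma-1}t^{-\sigma-1}e^{-2v^2/t}$, extended to $v<0$ with the given parity. The substitution $w=w'u/t$, $\tau=t(t-u)/u$ gives
$$\int_0^t\!\!\int_\R p_{t-u}^0(v,w)k(u,w)|w|\,dw\,du=t^{-\sigma-1}e^{-2v^2/t}\,Hv^{\sigma-1}=m(\sigma-1)k(t,v).$$
Take Laplace transforms. Then $v^{-1}K_\sigma(\sqrt{8q}\,v)$ is an eigenfunction of $G_q$ with eigenvalue $m(\sigma-1)$. By analytic continuation, this holds for $\sigma=\nu$.

So the difference between the stated function and $g_q$ solves the homogeneous equation, and it has no term $v^{-1-\nu}$. By (R) and Lemma~\ref{REG} it belongs to $L^2$, and hence it is zero. Now \eqref{leading} follows from the series for $K_\nu$ and from $\int_0^\infty K_\nu(y)\,dy=\pi/(2\cos\frac{\pi\nu}2)$.
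\end{proof}

\subsection{Summability}

\begin{lem}\label{BOREL}
Let $a>0$. The functions $\tilde c_\pm$, $\tilde A$, $\tilde B$, $\tilde C$, $D-\frac1{4a}$, $E-\frac1{4a}$ are the sums of summable series $\sum\phi_nq^{\beta-n}$ with, respectively,
$$\beta=\nu_\pm,\quad\tfrac12(\nu_+-1),\quad\tfrac12\nu_-,\quad\tfrac12\nu_--1,\quad-1,\quad-1 .$$
The series are asymptotic as $\re q\to\infty$ in any horizontal strip. Those of $\tilde c_\pm$ contain only even $n$. The leading terms of $\tilde c_\pm$ and $\tilde A$ are given by \eqref{leading}.
\end{lem}

\begin{proof}
Let $\Phi_\eta(q)$ be one of these functions, computed for the parameters $(\eta a,\eta b)$ with $\eta>0$. It is the Laplace transform of a distribution $\varphi_\eta$ supported in $[0,\infty)$. Rescaling $v$ by $\sqrt\eta$ in \eqref{form} gives $\Phi_\eta(\eta q)=\eta^\beta\Phi_1(q)$. Hence
\begin{equation}\label{euler}
\varphi_\eta(t)=\eta^{\beta+1}\varphi_1(\eta t),\qquad t\partial_t\varphi_\eta=(\eta\partial_\eta-\beta-1)\varphi_\eta .
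\end{equation}

We claim that the restriction of $\varphi_\eta$ to $t<2$ extends holomorphically in $\eta$ to a complex neighborhood of any segment $[0,\eta_0]$. Replace $G_q$ by the truncated kernel $G'_q:=\int_0^2e^{-qt}p_t\,dt$. If the neighborhood is thin, the $\alpha_i$ in \eqref{form} are holomorphic in $\eta$ and have positive real parts for $t\le2$. So $G'_q$ satisfies \eqref{bounds}, and it even has Gaussian decay in $\rho$. It differs from the free operator by $O((\re q)^{-2})$, so $(1-\zeta G'_q)^{-1}$ is uniformly bounded for large $\re q$. Lemmas~\ref{POWER} and~\ref{REG} and the construction \eqref{g} use nothing else.

The function $\Omega=e^{-\eta av^2}$ may grow when $\eta$ is near zero, but more slowly than the kernel decays. We define the analog of $u_q$ by
$$u':=(1-\chi)\Omega+(1-\zeta G')^{-1}\bigl(\chi\Omega+\zeta G'((1-\chi)\Omega)\bigr),$$
and the analog of $D-\frac1{4a}$ as $\la\Omega,u'-\Omega\ra$. We treat $y_q$ and $E$ in the same way. Thus the truncated functions $\Phi'_\eta(q)$ are holomorphic in $(\eta,q)$ and polynomially bounded in $q$.

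For real $\eta>0$, the kernel $G-G'$ is smooth, with bounds $O(e^{-2\re q})$. We have $g-g'=\zeta(1-\zeta G)^{-1}(G-G')g'$, and similar identities hold for $u$ and $y$. They give $\Phi_\eta-\Phi'_\eta=O(|q|^Me^{-2\re q})$ for some $M$. So the two inverse transforms agree for $t<2$, which proves the claim. For $\tilde c_\pm$ and $\tilde A$, the same comparison applies at $\eta=0$.

The distributions $\varphi_\eta$ have bounded order. By \eqref{euler} and Cauchy's formula in $\eta$, all their derivatives in $t\in(0,2)$ have the same bound on the order. So they are smooth there, and $\varphi_\eta(1)=\eta^{\beta+1}\varphi_1(\eta)$ is holomorphic near $[0,\infty)$. Thus $\varphi_1$ is analytic on $(0,\infty)$.

By \eqref{euler}, the $n$th Taylor coefficient of $\varphi_\eta$ at $\eta=0$ is homogeneous of degree $n-\beta-1$. It is supported in $t\ge0$, so it equals $\phi_nt_+^{n-\beta-1}/\Gamma(n-\beta)$ for some $\phi_n$. This proves summability. Watson's lemma gives the asymptotic expansion, since the part of $\varphi_1$ away from zero contributes an exponentially small term. The term $n=0$ is the free case. Finally, $\tilde c_\pm$ depends only on the kernel, which is even in $\eta$.
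\end{proof}

\section{Difference equations and the law of $N_T$}\label{SEC LAW}

We now prove Proposition~\ref{KDV} and Theorem~\ref{LAW}. By \eqref{intertwine}, a ladder operator turns a solution into a more singular solution of the opposite parity. Solutions are determined by their singular parts, so the four ladder operators give linear relations between them (Step 1). One coefficient of these relations is \eqref{kdv} (Step 2), and their integrals against $\Omega$ give the linear equations (Steps 3 and 4). Uniqueness is checked in Step 5.

In Steps 1--4, $\re q$ is large and $b\ne0$. The identities extend to $b=0$ by continuity of the kernel in $b$, and to all $q$ by meromorphic continuation.

\smallskip
{\it Step 1.} We claim that
\begin{equation}\label{lax}
J_\lambda^{q+\lambda}g_{q+\lambda}^\pm+\frac\mu2\,\tilde c_\pm(q+\lambda)\,g_q^\mp\quad\text{is the same for the four values of }\lambda .
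\end{equation}
By \eqref{intertwine}, each of these functions solves $f=\zeta G_q^\mp f$. Write $\nu=\nu_\pm$. The exponents below $-1$ that can occur are $-4-\nu+2j$ and $\nu-4+2j$ with $j\le2$. Since $\nu_\mp=3-\nu$, they are roots for the sign $\mp$ exactly when $j=0$.

The coefficient of $v^{-4-\nu}$ does not depend on $\lambda$. The coefficient of $v^{\nu-4}=v^{-1-\nu_\mp}$ is zero, because $-\frac1{2v}\partial_v^2v^{\nu-1}=-\frac\mu2v^{\nu-4}$. By (R), the difference of any two of the functions belongs to $O_{-1-}$. By Lemma~\ref{REG} it belongs to $L^2$, so it is zero.

Let $\{h,k\}=\{a,b\}$. Use \eqref{lax} with $q+k$ in place of $q$ and with $\lambda=\pm h-k$:
$$J_{h-k}^{q+h}g_{q+h}^\pm-J_{-h-k}^{q-h}g_{q-h}^\pm=-\mu h\,\Delta_h\tilde c_\pm(q)\,g_{q+k}^\mp .$$
Subtract the same identity with $-k$ in place of $k$. The second-order terms cancel. Dividing by $-4hk$, we get
\begin{equation}\label{ode}
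\partial_v\Delta_hg^\pm-2v\,\Sigma_hg^\pm=\frac\mu2\,\Delta_h\tilde c_\pm\cdot\Delta_kg^\mp .
\end{equation}

\smallskip
{\it Step 2.} Take the lower sign in \eqref{ode} and compare the coefficients of $v^{2-\nu_-}=v^{\nu_+-1}$. This exponent is at most $1/2$, so the remainders in \eqref{g} do not contribute. With $\gamma_j$ the coefficients of $h_{-1-\nu_-}$, we get
$$\frac\mu2\,\Delta_h\tilde c_-\cdot\Delta_k\tilde c_+=(3-\nu_-)\Delta_h\gamma_2-2\Sigma_h\gamma_1 .$$
By the form of $\gamma_1$ and $\gamma_2$, the right-hand side is a constant multiple of $q$. Define
$$c_\pm:=\frac{\Gamma(\nu_\pm)}{\nu_\pm2^{\nu_\pm}\Gamma(-\nu_\pm)}\,\tilde c_\pm .$$
By Lemma~\ref{BOREL}, $c_\pm$ is the sum of a series of the form required in Proposition~\ref{KDV}. The product $\Delta_hc_-\Delta_kc_+$ is a multiple of $q$ and is asymptotic to $q^{\nu_++\nu_--2}=q$. This proves \eqref{kdv}.

\smallskip
{\it Step 3.} Since $\Gamma(\nu_\mp)=\mu\Gamma(1-\nu_\pm)$, we have
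$$\frac\mu2\tilde c_\pm=-\kappa_\pm c_\pm,\qquad\kappa_\pm:=\frac{2^{\nu_\pm-1}\Gamma(\nu_\mp)}{\Gamma(\nu_\pm)},\qquad\kappa_+\kappa_-=2 .$$
Integrate \eqref{ode} with the upper sign against $\Omega\,dv$. Then integrate it with the lower sign and $h=a$ against $v\Omega\,dv$. There are no boundary terms because $g^\pm\in\cE_2$. We get
$$2(\Sigma_h-a\Delta_h)\tilde A=\kappa_+\Delta_hc_+\,\Delta_k\tilde B,\qquad\Delta_a\tilde B+2(\Sigma_a-a\Delta_a)\tilde C=\kappa_-\Delta_ac_-\,\Delta_b\tilde A .$$
Note that $(\Sigma_a-a\Delta_a)f(q)=f(q-a)$ and $(\Sigma_b-a\Delta_b)f(q)=\cR f(q-a)$. Define $A,B,C$ by
$$\tilde A=\alpha A,\qquad\tilde B=\alpha\kappa_-B,\qquad\tilde C=-\tfrac12\alpha\kappa_-C .$$
Then \eqref{AB} and \eqref{Ceq} hold. By Lemma~\ref{BOREL}, $A$ has the leading term stated in Theorem~\ref{LAW}. Those of $B$ and $C$ follow from the equations.

\smallskip
{\it Step 4.} By Lemma~\ref{REG}, $u_q\in\cE_2$. The function $f:=J_\lambda^qu_q+\frac\mu2\ell(q)g_{q-\lambda}^-$ satisfies
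$$(1-\zeta G_{q-\lambda}^-)f=J_\lambda^q\Omega\in O_{-1}.$$
Its term $v^{\nu_+-4}$ cancels, so $f\in O_{-1-}$ by (R). Take $\phi\in\cS^-$ and pair the equation with $(1-\zeta G_{q-\lambda}^-)^{-1}\phi$. This function is bounded by Lemma~\ref{REG}, so the double integral converges absolutely. We obtain
\begin{equation}\label{master}
\la J_\lambda^qu_q,\phi\ra=\bigl\la J_\lambda^q\Omega,(1-\zeta G_{q-\lambda}^-)^{-1}\phi\bigr\ra-\frac\mu2\ell(q)\la g_{q-\lambda}^-,\phi\ra .
\end{equation}

Put $\beta_\lambda:=b^2-(a+\lambda)^2$. Direct differentiation gives
$$J_\lambda^q\Omega=(q+a)\Omega/v+\beta_\lambda v\Omega,\qquad J_{-\lambda}^{q-\lambda}(v\Omega)=(q+3a-2\lambda)\Omega+\beta_{-\lambda}v^2\Omega .$$
Take $\phi=v\Omega$ in \eqref{master}, and write $D_2:=\la u_q,v^2\Omega\ra$ and $E_2:=\la y_q,v\Omega\ra$. By \eqref{intertwine} and Lemma~\ref{RECIP},
\begin{equation}\label{four}
(q+3a-2\lambda)D(q)+\beta_{-\lambda}D_2(q)-(q+a)E(q-\lambda)-\beta_\lambda E_2(q-\lambda)=\varkappa A(q)C(q-\lambda).
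\end{equation}
To identify the constant, we used $\Gamma(\nu_+)\Gamma(\nu_-)=\mu\pi/\sin\pi\nu_+$ and $2\cos(\pi\nu_+/3)=z$:
$$\frac{3\zeta\mu\alpha^2\kappa_-}{4\pi\sqrt{4-z^2}}=\frac{3\zeta\tan(\pi\nu_+/2)}{4\sqrt{4-z^2}}=\frac{3(1+z)}{4(2+z)}=\varkappa .$$

It remains to eliminate $D_2$ and $E_2$. For $\theta=a\pm b$ we have $\beta_{-\theta}=0$ and $\beta_\theta=-4a\theta$. Average over $\theta=a-b$ and $\theta=a+b$ with the weights $\frac{a+b}{2b}$ and $-\frac{a-b}{2b}$. This average sends
$$1\mapsto1,\qquad\theta\mapsto0,\qquad f(q+\theta)\mapsto\cR f(q),\qquad\theta f(q+\theta)\mapsto-\cR'f(q).$$
The average of \eqref{four} with $\lambda=-\theta$ is \eqref{DE1}. The average with $\lambda=\theta$ and $q+\theta$ in place of $q$ is \eqref{DE2}.

By Lemma~\ref{BOREL}, the asymptotic series of our functions solve \eqref{kdv}--\eqref{DE2} formally. Inverting \eqref{laplace} and \eqref{palm} gives \eqref{law} and \eqref{intervals}.

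\smallskip
{\it Step 5.} We prove that the formal solutions are unique. As series in $\partial=\partial_q$,
$$\Delta_a=\bigl(1+\tfrac16\omega^2\partial^2+\cdots\bigr)\Delta_b,\qquad\cR=1-\tfrac12\omega^2\partial^2+\cdots,\qquad\cR'=\omega^2\partial+\cdots .$$

Suppose that two solutions of \eqref{kdv} agree below the index $n\ge1$. Then their derivatives $c_\pm'$ differ by factors $1+x_\pm q^{-2n}+\cdots$, and \eqref{kdv} gives $x_++x_-=0$. It also gives $\Delta_ac_+/\Delta_bc_+=\Delta_ac_-/\Delta_bc_-$. Comparing the terms $q^{-2n-2}$ in this identity, we get
$$(2n+3-2\nu_+)x_+=(2n+3-2\nu_-)x_- .$$
Since $\nu_++\nu_-=3$, it follows that $4nx_+=0$. So the solutions agree at the index $n$ too. This completes the proof of Proposition~\ref{KDV}.

Next, suppose that the difference of two solutions of \eqref{AB} has a non-zero component $A$ with leading exponent $\sigma$. By the first equation, $\Delta_bB$ has leading exponent $\tau=\sigma-\nu_++1$. Divide the second equation by the first and compare the terms $q^{-2}$:
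$$0=3\sigma(\sigma-1)+\tau(\tau-1)-\mu=2(\sigma-1)(2\sigma-\nu_++1).$$
This is impossible, because $\sigma<(\nu_+-1)/2<1$. So $A$ is unique. Then $B$ is unique, as it has no constant term, and $C$ is given by \eqref{Ceq}.

Finally, express $E$ from \eqref{DE2} and substitute it into \eqref{DE1}. The resulting operator on $D$ sends $q^{-j}$ to $\omega^2j(j+2)q^{-j-1}+\cdots$ for $j\ge1$. So the constant term determines $D$, and hence $E$. Theorem~\ref{LAW} is proved. The terms $q^{-2}$ of the same equation give $3d(0)+\frac12=\frac14\varkappa\nu_-^2$, which is \eqref{d0}. \qed

\section{Exponential asymptotics of $\E z^{N_T}$}\label{SEC RATE}

We prove Theorem~\ref{RATE} and its corollary. Positivity identifies the growth rate with the rightmost pole of the resolvent (Steps 1 and 2). The ladder operators show that $c_+$ has a pole at the same point (Step 3). Step 4 treats the dependence on $z$.

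\smallskip
{\it Step 1.} Put $Q(T):=\E z^{N_T}$, and now {\it define} $q_*$ as the abscissa of convergence of the integral in \eqref{laplace}. It is finite. Indeed, fix a closed disc in $\{x>0\}$. From any of its points, the diffusion is back in the disc at time $1$, without a zero, with probability bounded below. So $\P\{N_T=0\}$ decays at most exponentially.

By \eqref{laplace}, the transform of $Q$ is meromorphic, and by Landau's theorem~\cite[Ch.~II]{Widder} it has a pole at $q_*$. If $n$ is the order of this pole, Karamata's Tauberian theorem gives
$$\int_0^Te^{-(q_*+a)t}Q(t)\,dt\sim\mathrm{const}\cdot T^n.$$
Subtract the values at $T$ and $(1\pm\varepsilon)T$, and use that $Q$ is monotone. We get $T^{-1}\log Q(T)\to a+q_*$.

The integral in \eqref{palm} is a multiple of the transform of $Q''\ge0$, and it has the same abscissa. For $z>1$ this follows from \eqref{law}, since $a+q_*>0$ by Jensen's inequality. For $z<1$ we have $Q(T)\to0$ by the ergodic theorem, and the claim follows from $Q(T)=\int_T^\infty(t-T)Q''(t)\,dt$. Hence $D$ has a pole at $q_*$, and so does $u_q$.

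\smallskip
{\it Step 2.} Let $|\phi|,|\psi|\le\Omega$. By \eqref{resolvent}, $\la\phi,M_q^\pm\psi\ra$ is the Laplace transform of a measure dominated by a multiple of the one in \eqref{palm}. Such functions $\phi,\psi$ span a dense subspace of $L^2$. So the meromorphic families $M_q^\pm$ and $(1-\zeta G_q^\pm)^{-1}$ have no poles in $\re q>q_*$.

The same is true for $g_q^\pm$. This needs an argument only at a pole of $G_q$, where the principal part involves finitely many functions $w^j\Omega(w)$. Choose $\phi\in C_c^\infty(0,\infty)$, polynomial in $q$, that has the same pairings with these functions as $h=h_{-1-\nu}$. Then $(1-\zeta G)h=\psi-\zeta G\phi$, where $\psi$ is holomorphic near the pole with values in $L^2$. Hence
$$g-h=-(1-\zeta G)^{-1}\psi+\zeta M\phi$$
is holomorphic.

The expansions at $v=0$ are uniform on small circles in $q$. By Cauchy's formula, their coefficients and the finite-part pairings are holomorphic as well. In particular, $c_\pm$ and $B$ have no poles in $\re q>q_*$.

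\smallskip
{\it Step 3.} Take $\phi\in C_c^\infty(0,\infty)$ and put $y^\phi_q:=(1-\zeta G_q^-)^{-1}\phi$. Subtract the two identities \eqref{master} with $\lambda=-a\pm b$, and divide by $2b$:
$$\la(\partial_v+2av)u_q,\phi\ra=-(q+a)\la\Omega/v,\Delta_by^\phi_{q+a}\ra+\frac\mu2\ell(q)\la\Delta_bg_{q+a}^-,\phi\ra .$$
As before, this extends to $b=0$ and to all $q$. Since $\re(a\pm b)>0$, both pairings on the right are holomorphic at $q_*$.

Suppose that $\ell$ is holomorphic there too. Then the leading Laurent coefficient $\psi\ne0$ of $u_q$ at $q_*$ solves $\psi'+2av\psi=0$. So $\psi$ is a multiple of $\Omega$. But $\psi\in\cE_2$ has no constant term at $v=0$, which is a contradiction.

Thus $\ell$ has a pole at $q_*$, and by Lemma~\ref{RECIP} so does $A$. Consider the first equation of \eqref{AB} near $q=q_*+a$. The functions $\Delta_bB(q)$ and $c_+(q+a)$ are holomorphic there. So $c_+(q-a)$ is not, and $c_+$ has a pole at $q_*$.

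\smallskip
{\it Step 4.} Let $q_0$ be the value of $q_*$ for $z=0$. Steps 1 and 2 with $z=0$ show that $F_q$ is holomorphic for $\re q>q_0$, and that $\|F_q\|\to\infty$ as $q\downarrow q_0$. For real $q>q_0$, the operators $F_q$ and $-\partial_qF_q$ are self-adjoint and preserve positivity. By \eqref{GF} and $p_t>0$, the operator $F_q$ is irreducible. Since $1-F_q=(1+G_q^+)^{-1}$, the differences $F_q-F_{q'}$ are compact. By Lemma~\ref{RENEW}, the essential spectrum of $F_q$ therefore lies in $[-\frac12,\frac12]$.

So while $\|F_q\|>1/2$, this norm is a simple isolated eigenvalue with a positive unit eigenfunction $\psi_q$, see~\cite[Theorem XIII.43]{RS}. It is analytic in $q$, with derivative $\la\psi_q,\partial_qF_q\psi_q\ra<0$. For $z\in(0,2)$, let $q(z)$ be the solution of $\|F_q\|=1/z$. The series in \eqref{palm} converges for $q>q(z)$ and diverges at $q(z)$. Hence $\Lambda(z)=a+q(z)$. This also holds at $z=1$, because $F_{-a}\Omega=\Omega$. Thus $\Lambda$ is analytic and strictly increasing on $(0,2)$.

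The function $s\mapsto\Lambda(e^s)$ is convex and is bounded as $s\to-\infty$. So $z\Lambda'(z)$ increases strictly from $0$. If $q(2-)=\infty$, it clearly tends to infinity. Otherwise, let $\psi\ge0$ be a weak limit point of $\psi_q$ as $q\uparrow q(2-)$. Then $F\psi=\psi/2$ at $q(2-)$, that is, $G^+\psi=\psi$.

Apply the first contour shift in the proof of Lemma~\ref{REG} with $\zeta=1$. The function \eqref{symbol} now has a double pole at $-1$ and still vanishes at $0$. The pole contributes multiples of $v^{-1}$ and $v^{-1}\log v$, which are absent because $\psi\in L^2$. Hence $\psi(0+)=0$. Since $G^+(0,w)>0$, Fatou's lemma gives $\psi=0$. The operator $\partial_qF_q$ is compact, so $\la\psi_q,\partial_qF_q\psi_q\ra\to0$. Therefore $\Lambda'(z)\to\infty$ as $z\uparrow2$, and Theorem~\ref{RATE} is proved.

We have shown that every $x>0$ equals $z\Lambda'(z)$ for a unique $z\in(0,2)$. Also, $\Lambda'(1)=\E N_1=\omega/\pi$ by convexity. The tail asymptotics in the corollary follow from Chebyshev's inequality and exponential tilting at this $z$, as in the G\"artner--Ellis theorem~\cite[Sec.~2.3]{DZ}. The last statement of the corollary is Theorem~\ref{RATE} with $z=0$ and $T=\log t$. \qed

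\end{document}
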